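# Exact scope, uniqueness and maximin optimality of score-driven updates under the expected Kullback–Leibler divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Punder, Dimitriadis and Lange (2026) show, under bounds on the expected Hessian, that a small parameter update lowers the expected Kullback–Leibler (EKL) divergence exactly when its mean is aligned with the mean score. We strengthen this result in three ways. First, we remove the Hessian bounds. In general the alignment must exceed an explicit tail penalty, and we give a necessary and sufficient growth condition for the penalty to vanish. Second, we determine all rules that are aligned under every true distribution. They are the linear maps of the score whose matrix has a positive semidefinite symmetric part. In particular, clipping an unbounded score at a fixed level destroys the guarantee. Third, we find the largest EKL reduction that any rule can guarantee as the prediction error shrinks, with the exact constant, also under misspecification. A capped score-driven update attains it, and every rule that attains it is asymptotically equal to that update.

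## 1 Introduction

A score-driven (SD) model (Creal et al., 2013; Harvey, 2013) responds to a new observation $y_t$ by setting

$$
\vartheta_{t|t}=\vartheta_{t|t-1}+M\,s(y_t). \tag{1}
$$

Here $s$ is the gradient of the postulated log-density at the prediction $\vartheta_{t|t-1}$. The matrix $M$, known at time $t-1$, combines a learning rate and a scaling. The postulated density is rarely the true one, so the choice of the score needs a justification that survives misspecification.

De Punder, Dimitriadis and Lange (2026), henceforth DDL, provide one. They evaluate a general adjustment $u(Y_t)=\vartheta_{t|t}-\vartheta_{t|t-1}$ by the expected Kullback–Leibler (EKL) divergence, that is, the KL divergence from the true density $p$ to the updated density, averaged over $Y_t\sim p$. Their Theorem 1 assumes a globally bounded expected Hessian, a square-integrable update, and a nonzero value of

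$$
\iota(p,u):=\mathbb E_p[u]^\top\,\mathbb E_p[s]. \tag{2}
$$

It states that $\kappa u$ lowers the EKL divergence for all small $\kappa>0$ if and only if $\iota(p,u)>0$. Their Theorem 2 needs only a locally bounded expected Hessian, but requires bounded updates.

Three questions remain. The first is when the equivalence actually holds, since six of DDL's eleven examples violate the global bound and are covered only after clipping. The second is which rules have nonnegative $\iota(p,u)$ for every $p$. DDL verify this for (1), but they do not determine the other solutions. The third is whether a different rule could guarantee a larger improvement.

Theorem 1 answers the first question with the identity

$$
\limsup_{\kappa\downarrow0}\ \frac{\text{EKL change under }\kappa u}{\kappa}=\tau(p,u)-\iota(p,u), \tag{3}
$$

where $\tau(p,u)\ge0$ is the cost of rare large steps. Theorem 2 gives the exact condition under which DDL's equivalence holds for all updates with a given moment. Some condition is unavoidable: in Example 1, the SD update raises the EKL divergence by a finite amount at every learning rate in $(0,1]$. Capping the step *after* downscaling removes the penalty, with a cap that does not depend on $p$.

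Theorem 3, our main result, answers the second question. If the score is not confined to a half-space, then

$$
u\text{ is EKL reducing for all }p\quad\Longleftrightarrow\quad u=Ms\ \text{ with }\ M+M^\top\succeq0. \tag{4}
$$

Here "all $p$" means all admissible truths with zero tail penalty. The rule $u$ is only assumed measurable. An arbitrarily small neighbourhood of the predicted density already forces the conclusion.

Theorem 4 answers the third question. Let $J$ be the curvature of the divergence and $\Sigma$ the covariance of the score at a reference truth. Consider nearby truths whose mean score is at least $\delta$ in the $J^{-1}$-norm. The best reduction that any rule can guarantee is

$$
\frac{\delta^4}{2\operatorname{tr}(J^{-1}\Sigma)}\,(1+o(1)),\qquad\delta\downarrow0, \tag{5}
$$

and an SD update is the asymptotically unique rule that achieves it. Table 1 summarizes the comparison.

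**Table 1: Comparison with DDL.**

| Question | DDL | This paper |
|---|---|---|
| When does alignment give a reduction? | Sufficient Hessian bounds | Necessary and sufficient condition (Theorems 1–2) |
| Which rules are always aligned? | SD rules are | Only linear maps of the score (Theorem 3) |
| Clipping | Threshold depends on $p$ | Fixed thresholds fail for unbounded scores; one cap after downscaling serves all $p$ |
| Size of the reduction | Sufficient learning-rate bounds | Asymptotically exact maximin value and rule (Theorem 4) |

**Related literature.** Earlier one-step justifications of SD updates are due to Blasques et al. (2015), Gorgi et al. (2024) and Creal et al. (2024); DDL compare them with the EKL criterion. De Punder (2026) extends the expected-divergence guarantee to updates driven by other proper scoring rules.

The closest antecedent of (4) is Osband's principle for identification functions (Osband, 1985; Dimitriadis et al., 2024, Theorem 4). On a rich convex class of distributions, a function whose mean vanishes whenever that of a strict identification function does is, in expectation, a matrix multiple of it. That principle starts from an equality, whereas EKL reduction supplies only an inequality. Our additional step is to derive the equality from the inequality. The linear-algebra step that follows is Osband's. The bias of clipped gradients is well known in optimization (Koloskova et al., 2023), and our cap adapts the taming idea of Hutzenthaler et al. (2012).

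Other optimality results concern tracking error under in-fill asymptotics (Nelson and Foster, 1994; Beutner et al., 2023; Livieri and Palmari, 2026). Hansen and Tong (2026) show that the SD update is the leading term of a Bayesian update under a concentrated prior. Theorem 4 is instead a worst-case statement, over all rules and a nonparametric class of truths. Its converse part uses least favourable tilts, a standard device of local minimax theory (van der Vaart, 1998, Ch. 25).

**Notation.** We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|v\|_J^2=v^\top Jv$. The symbols $\succeq$ and $\succ$ denote the Loewner order. We put $\operatorname{cap}_r(v)=v\min\{1,r/\|v\|\}$, with $\operatorname{cap}_r(0)=0$.

## 2 Expected Kullback–Leibler reducing updates

Section 2.1 fixes the setting and Section 2.2 removes the Hessian bounds. Section 2.3 gives the uniqueness theorem, which Section 2.4 localizes.

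### 2.1 Preliminaries

We condition on the information at time $t-1$, drop the time index, and fix the prediction $\vartheta_0:=\vartheta_{t|t-1}$ in an open convex set $\Theta\subseteq\mathbb R^k$. Densities are taken with respect to a $\sigma$-finite measure $\nu$ on $\mathcal Y$, so discrete data are included.

The model density $f(y|\vartheta)$ is positive, measurable in $y$ and continuous in $\vartheta$. For $\nu$-almost every $y$, its logarithm is differentiable at $\vartheta_0$, with gradient $s(y)$. Put $f_0=f(\cdot|\vartheta_0)$ and $V=\Theta-\vartheta_0$. For $v\in V$, define

$$
\ell(y,v)=\log\frac{f(y|\vartheta_0+v)}{f_0(y)},\qquad D_p(v)=\mathsf{KL}\big(p\,\|\,f(\cdot|\vartheta_0+v)\big)\in[0,\infty].
$$

If $D_p(0)<\infty$, then $D_p(v)-D_p(0)=-\mathbb E_p[\ell(Y,v)]$. An *updating rule* is a measurable map $u:\mathcal Y\to V$, and its *EKL difference* is

$$
\Delta_p(u)=\mathbb E_p\big[D_p(u(Y))\big]-D_p(0)\in(-\infty,\infty].
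$$

**Assumption 1.** $D_p(0)<\infty$, the mean score $\mu_p=\mathbb E_p[s]$ exists, and $D_p(v)=D_p(0)-\mu_p^\top v+o(\|v\|)$ as $v\to0$.

We call such a $p$ *admissible*. The assumption only says that the mean score is the negative gradient of the divergence at the prediction. To verify it, fix $r_0>0$ with $\{\|v\|\le r_0\}\subset V$ and set

$$
\Lambda_1(y)=\sup_{0<\|v\|\le r_0}\frac{|\ell(y,v)|}{\|v\|},\qquad 
\Lambda_2(y)=\sup_{0<\|v\|\le r_0}\frac{|\ell(y,v)-v^\top s(y)|}{\|v\|^2}.
$$

Both functions are measurable by continuity, and $\|s\|\le\Lambda_1<\infty$ almost everywhere. By dominated convergence, $p$ is admissible whenever $D_p(0)<\infty$ and $\mathbb E_p\Lambda_1<\infty$.

**Definition 1.** A rule $u$ *improves at $p$* if $\Delta_p(\kappa u)<0$ for all sufficiently small $\kappa>0$. It is *EKL reducing with respect to a class $\mathcal P$* if it improves at every $p\in\mathcal P$ with $\iota(p,u)\neq0$.

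The exemption of $\iota(p,u)=0$ follows DDL. Corollary 2(b) treats the stricter requirement.

### 2.2 EKL reductions without Hessian bounds

For admissible $p$, choose $r>0$ such that $D_p$ is bounded on $\{\|v\|\le r\}\subset V$. Every small $r$ qualifies. Define the *tail penalty*

$$
\tau(p,u)=\limsup_{\kappa\downarrow0}\frac1\kappa\,\mathbb E_p\big[D_p(\kappa u)\,\mathbf 1\{\kappa\|u\|>r\}\big]\in[0,\infty].
$$

**Theorem 1.** *Let $p$ be admissible and $\mathbb E_p\|u\|<\infty$. Then*

$$
\limsup_{\kappa\downarrow0}\frac{\Delta_p(\kappa u)}{\kappa}=\tau(p,u)-\iota(p,u),\qquad 
\liminf_{\kappa\downarrow0}\frac{\Delta_p(\kappa u)}{\kappa}\ge-\iota(p,u).
$$

*Hence $\tau$ does not depend on $r$. The rule improves at $p$ if $\iota>\tau$ and fails to do so if $\iota<\tau$. If $\iota<0$, all sufficiently small steps raise the EKL divergence.*

The necessity of alignment therefore needs no curvature condition. The reason is that a KL divergence is nonnegative, so rare large steps can gain only a bounded amount. They can lose an unbounded amount, and the next theorem determines when this matters.

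**Theorem 2.** *Let $p$ be admissible. Let $W:V\to[1,\infty]$ be measurable and finite near zero, with $W(v)\ge1+\|v\|$. Consider the following statements.*

- *(a) There are $c<\infty$ and $\kappa_0\in(0,1]$ such that*
$$
D_p(\kappa v)-D_p(0)\le c\,\kappa\,W(v)\qquad\text{for all }v\in V,\ \kappa\in(0,\kappa_0]. \tag{6}
$$
- *(b) $\tau(p,u)=0$ for every rule with $\mathbb E_pW(u)<\infty$.*
- *(c) Every rule with $\mathbb E_pW(u)<\infty$ and $\iota(p,u)\ne0$ improves at $p$ if and only if $\iota(p,u)>0$.*

*Then (a) $\Rightarrow$ (b) $\Rightarrow$ (c). If $\mu_p\neq0$ and the law with density $p$ has no atoms, the three statements are equivalent.*

**Corollary 1.** *Let $p$ be admissible and $\mathbb E_p\|u\|<\infty$. Then $\tau(p,u)=0$ in each of the following cases.*

- *(i) $u$ is bounded.*
- *(ii) $D_p(v)\le c(1+\|v\|^q)$ on $V$ and $\mathbb E_p\|u\|^q<\infty$, for some $q\ge1$.*
- *(iii) $D_p$ is the sum of a convex and a Lipschitz function, and $\Delta_p(\kappa_1u)<\infty$ for some $\kappa_1\in(0,1]$.*

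The expansion in DDL's proofs gives $|D_p(v)-D_p(0)+\mu_p^\top v|\le c\|v\|^2/2$, globally for their Theorem 1 and locally for their Theorem 2. These two theorems are thus contained in case (ii) with $q=2$ and in case (i), respectively.

When $\Theta=\mathbb R^k$ and $W(v)=(1+\|v\|)^2$, condition (6) is equivalent to $D_p(v)\le c(1+\|v\|^2)$ for some $c$. For square-integrable updates, the exact requirement is therefore quadratic growth of the divergence, with no restriction on its second derivative.

By case (iii), finiteness of the EKL divergence is enough for log-concave models. It is not enough in general.

**Example 1.** There is a smooth model $f(\cdot|\vartheta)=\mathcal N((\vartheta,g(\vartheta))^\top,I_2)$ and a bounded sub-Gaussian density $p$ such that, at $\vartheta_0=0$, the mean score is nonzero, the expected Hessian is locally bounded, and

$$
0<\Delta_p(\kappa s)<\infty\qquad\text{for every }\kappa\in(0,1].
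$$

The construction is in Appendix B. It shows that boundedness of the update cannot simply be dropped from DDL's Theorem 2, even for the SD rule.

One modification removes the tail penalty for all truths at once.

**Proposition 1.** *Let $r_\kappa\to0$ and $r_\kappa/\kappa\to\infty$ as $\kappa\downarrow0$, for example $r_\kappa=\sqrt\kappa$. For every admissible $p$ and measurable $u:\mathcal Y\to\mathbb R^k$ with $\mathbb E_p\|u\|<\infty$,*

$$
\lim_{\kappa\downarrow0}\kappa^{-1}\Delta_p\big(\operatorname{cap}_{r_\kappa}(\kappa u)\big)=-\iota(p,u).
$$

*In particular, let $M+M^\top\succ0$. For every admissible $p$ with $\mu_p\ne0$, the rule $\operatorname{cap}_{\sqrt\kappa}(\kappa Ms)$ lowers the EKL divergence for all small $\kappa$.*

### 2.3 Main result: Every EKL-reducing rule is linear in the score

Uniqueness requires only that the score is not confined to a half-space.

**Assumption $\mathcal S$.** $\nu\{y:a^\top s(y)>0\}>0$ for every $a\neq0$.

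This holds whenever the score has mean zero and nonsingular Fisher information under $f_0$. It cannot be dropped. If $a^\top s\ge0$ almost everywhere, every bounded rule $u=a\,g$ with a scalar function $g\ge0$ has $\iota\ge0$ and is EKL reducing.

Let $\mathcal P(u)$ be the class of all admissible $p$ with $\mathbb E_p\|u\|<\infty$ and $\tau(p,u)=0$.

**Theorem 3.** *Let $u$ be any updating rule.*

- *(a) Under Assumption $\mathcal S$, $u$ is EKL reducing with respect to $\mathcal P(u)$ if and only if*
$$
u=Ms\quad\nu\text{-a.e., for a matrix $M$ with }M+M^\top\succeq0 .
$$
- *(b) Let $\mathcal P$ be any convex class of admissible densities under which $u$ is integrable. Suppose that $0$ is an interior point of $\{\mu_p:p\in\mathcal P\}$. If $u$ is EKL reducing with respect to $\mathcal P$, there is a single matrix $M$, with $M+M^\top\succeq0$, such that $\mathbb E_p[u]=M\mu_p$ for all $p\in\mathcal P$.*

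The idea of the proof is as follows. Suppose a rule has a nonzero mean at a truth whose mean score is zero. A slight contamination of that truth can point the mean score in any direction while barely changing the mean update. The two can then be made to point in opposite directions. So the mean update must vanish whenever the mean score does, and this forces linearity.

Theorem 3 shows that a quasi score-driven rule (Blasques et al., 2023) is EKL reducing for all truths only if it is itself linear in the model's score. It also settles the status of clipping. Let $M_0$ be invertible and $s$ essentially unbounded, and suppose $\operatorname{cap}_d(M_0s)=Ms$ almost everywhere. Then the factor $\min\{1,d/\|M_0s\|\}$ is an eigenvalue of $M_0^{-1}M$ at almost every point where $s\ne0$. This is impossible, because the factor takes arbitrarily small positive values. Hence no fixed $d$ works, and the dependence of the threshold on $p$ in DDL's Proposition 1 is unavoidable.

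**Example 2.** Take $f(\cdot|\vartheta)=\mathcal N(\vartheta,1)$, $\vartheta_0=0$ and $u(y)=\operatorname{cap}_d(y)$. Let $p$ put mass $3/4$ uniformly on $[-2d,-d]$ and mass $1/4$ uniformly on $[6d,7d]$. Then $\mu_p=d/2$ and $\mathbb E_p[u]=-d/2$. Thus $\Delta_p(\kappa u)=\kappa d^2/4+\kappa^2d^2/2>0$ for every $\kappa>0$.

**Remark 1.** Convexity of the class matters. In the Gaussian location model, $u(y)=\operatorname{sign}(y-\vartheta_0)$ is EKL reducing with respect to the model densities themselves. By Theorem 3, it loses this property once all admissible truths are allowed.

**Remark 2.** Theorems 1, 2 and 3(b) and Proposition 1 use only that $D_p$ is nonnegative and differentiable at zero with gradient $-\mathbb E_p[s]$. They therefore apply to the divergence of any proper scoring rule with this property, where $s$ is the negative gradient of the loss.

### 2.4 Extension to small misspecification and nonlinear downscaling

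The truths that expose a non-SD rule need not be extreme. We now work near a reference density $p_0$, and write $\mathbb P_0$ and $\mathbb E_0$ for its law and expectation.

**Assumption 2.** $D_{p_0}(0)<\infty$ and, with $K(v):=D_{p_0}(v)-D_{p_0}(0)$:

- (i) $\mathbb E_0\Lambda_1<\infty$, $\mathbb E_0[s]=0$, and $\mathbb P_0(a^\top s\ne0)>0$ for all $a\ne0$;
- (ii) $\mathbb E_0\Lambda_2<\infty$, $\Sigma:=\mathbb E_0[ss^\top]$ is finite, and $K(v)=\frac12v^\top Jv+o(\|v\|^2)$ with $J\succ0$;
- (iii) $\inf\{K(v):v\in V,\ \|v\|\ge\rho\}>0$ for every $\rho>0$.

Thus $\vartheta_0$ is a regular, well-separated pseudo-true parameter for $p_0$. For $p_0=f_0$ these are classical likelihood conditions, and under the information identity $J=\Sigma$ is the Fisher information. For $\varepsilon\in(0,1)$, put

$$
\mathcal N_\varepsilon=\{p_0(1+h):\ |h|\le\varepsilon,\ \mathbb E_0h=0\}.
$$

**Corollary 2.** *Let Assumption 2(i) hold and fix any $\varepsilon\in(0,1)$.*

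- *(a) If $\mathbb E_0\|u\|<\infty$ and $u$ is EKL reducing with respect to $\mathcal N_\varepsilon$, then $u=Ms$ $\mathbb P_0$-a.s., with $M+M^\top\succeq0$.*
- *(b) If, in addition, Assumption 2(ii) holds and $u$ improves at every $p\in\mathcal N_\varepsilon$ with $\mu_p\ne0$, then $M+M^\top\succ0$.*
- *(c) Let $u_n$ be any rules with $0<\sigma_n:=(\mathbb E_0\|u_n\|^2)^{1/2}\to0$. Suppose that, for each $p\in\mathcal N_\varepsilon$ with $\mu_p\neq0$, we have $\Delta_p(u_n)\le0$ for all large $n$. Then every weak limit point of $u_n/\sigma_n$ in $L^2(\mathbb P_0)$ has the form $Ms$ with $M+M^\top\succeq0$.*

Theorem 1 gives the converse of (b): if $M+M^\top\succ0$, then $Ms$ improves at every $p\in\mathcal P(Ms)$ with $\mu_p\ne0$. Part (c) shows that the conclusion does not depend on linear downscaling. It applies equally to capped, implicit and Bayesian updates.

## 3 The optimal learning-rate matrix

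Theorem 3 concerns the sign of the EKL difference. We now ask how large a reduction can be guaranteed.

No rule improves on a prediction that is already optimal, so a guarantee requires a minimal signal. Let $\mathcal T\subset\mathbb R^k\setminus\{0\}$ be nonempty and closed in $\mathbb R^k$, with $\mathcal T=-\mathcal T$. This set describes the mean scores to be guarded against. Let $\varepsilon_\delta\to0$ and $\varepsilon_\delta/\delta\to\infty$ as $\delta\downarrow0$, and define

$$
\mathcal Q_\delta=\Big\{p:\ D_p(0)<\infty,\quad \int(1+\|s\|^2+\Lambda_2)\,|p-p_0|\,d\nu\le\varepsilon_\delta,\quad \mu_p\in\delta\mathcal T\Big\}.
$$

The maximin reduction over all updating rules is

$$
\Gamma_\delta=\sup_u\ \inf_{p\in\mathcal Q_\delta}\{-\Delta_p(u)\}.
$$

On symmetric $k\times k$ matrices, consider the inner product $\langle C,C'\rangle=\operatorname{tr}(J^{-1}C\Sigma^{-1}C')$. Let $\mathcal C$ be the closed convex hull of $\{mm^\top:m\in\mathcal T\}$, and let $C_*$ be its unique element of minimal norm. Put

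$$
\gamma=\langle C_*,C_*\rangle,\qquad M_*=J^{-1}C_*\Sigma^{-1}.
$$

We have $\gamma>0$, because the trace is bounded away from zero on $\mathcal C$.

**Theorem 4.** *Let Assumption 2 hold, and let $\delta\downarrow0$.*

- *(a) $\Gamma_\delta=\frac12\gamma\,\delta^4(1+o(1))$. The capped SD rule $u_\delta^*=\operatorname{cap}_{r_0}(\delta^2M_*s)$ guarantees this value.*
- *(b) If rules $u_\delta$ satisfy $\inf_{p\in\mathcal Q_\delta}\{-\Delta_p(u_\delta)\}\ge\frac12\gamma\delta^4(1-o(1))$, then $\delta^{-2}u_\delta\to M_*s$ in $\mathbb P_0$-probability.*
- *(c) If $p_0=f_0$ and $J=\Sigma$, part (a) remains true when the supremum runs over all jointly measurable maps from the observation to an arbitrary density, inside or outside the model.*

Part (c) says that, near a correctly specified model, no mixture or nonparametric update has a better leading-order guarantee than (1). The matrix $M_*$ is explicit in the main cases.

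**Corollary 3.** *Let Assumption 2 hold.*

- *(a) For $\mathcal T=\{m:m^\top J^{-1}m\ge1\}$, we have $\gamma=1/\operatorname{tr}(J^{-1}\Sigma)$ and $M_*=\gamma J^{-1}$.*
- *(b) If $J=\Sigma$ and $\mathcal T=\{m:m^\top Bm\ge1\}$ with $B\succ0$, then $\gamma=1/\operatorname{tr}((BJ)^2)$ and $M_*=\gamma B$.*

Part (a) is formula (5). It gives a maximin justification of inverse-Hessian scaling, which Creal et al. (2024) derive from moment conditions. The trace is the effective dimension of Takeuchi (1976). When $J=\Sigma$, the value is $\delta^4/(2k)$ and the optimal scaling is the inverse Fisher information. By part (b), every positive definite scaling is optimal for a corresponding class of prediction errors.

Theorem 4 also clarifies the role of symmetry, which DDL impose but Theorem 3 does not require. If $J=\Sigma$, then $M_*$ is symmetric for every $\mathcal T$. Under misspecification it need not be. For $\mathcal T=\{m,-m\}$ we get $M_*=J^{-1}mm^\top\Sigma^{-1}$, which is symmetric only if $J^{-1}m$ and $\Sigma^{-1}m$ are parallel.

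For $k=1$ and $\mathcal T=\{|m|\ge1\}$, the optimal learning rate is $\delta^2/(J\Sigma)$. To leading order this is half the upper bound in DDL's Theorem 3, evaluated at $|\mu_p|=\delta$ with their global constant replaced by the local curvature $J$.

## 4 Examples

We apply Corollary 1 to the *unclipped* SD update $u=\alpha s$, $\alpha>0$, in the eleven models of DDL's Table 2, with their link functions. Our only standing conditions are $D_p(0)<\infty$ and $\mu_p\neq0$. Appendix B gives the calculations.

**Table 2: When the unclipped SD update improves at $p$.**

| Model | Covered by DDL without clipping | Further condition on $p$ needed here |
|---|---|---|
| Negative binomial count | yes | none |
| Student's $t$ level, volatility, dependence | yes | none |
| Gaussian level | yes | none |
| Exponential intensity | no | none |
| Gamma and Weibull duration | no | none |
| Gaussian volatility | no | none |
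| Poisson count | no | $\mathbb E_pe^{a\lvert s\rvert}<\infty$ for some $a>0$ |
| Gaussian dependence | no | $\mathbb E_pe^{a\lvert s\rvert}<\infty$ for some $a>0$ |

The condition in the last two rows is also necessary: if it fails, $\Delta_p(\kappa u)=\infty$ for every $\kappa>0$. Proposition 1 still applies in that case.

The bivariate model $\mathcal N(\vartheta_1,e^{\vartheta_2})$ is not log-concave, and DDL cover it only after clipping. Here too, every unclipped rule $Ms$ with $M+M^\top\succ0$ improves at every $p$ with $D_p(0)<\infty$ and $\mu_p\ne0$.

## 5 Conclusion

Alignment with the mean score is necessary for an EKL reduction without any curvature assumption, and condition (6) determines exactly when it is sufficient. The only rules aligned under all truths are linear in the score. Among all rules, a capped SD update is the asymptotically unique one with the best guaranteed reduction.

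All of these results concern a single update, and Theorem 4 is asymptotic in the size of the prediction error. The boundary case $\iota=\tau$ is not decided by the first-order expansion. We treat it only as far as Corollary 2(b) requires.

## Appendix A: Proofs of the main results

When $p$ is fixed, we write $D=D_p$, $\mu=\mu_p$ and $\mathbb E=\mathbb E_p$. For admissible $p$ and $r$ as in Section 2.2, differentiability at zero and boundedness on the ball give

$$
|D(v)-D(0)|\le c_0\|v\|\qquad(\|v\|\le r). \tag{A.1}
$$

Since $D\ge0$, the constant $c_1=\max\{c_0,D(0)/r\}$ satisfies

$$
D(v)-D(0)\ge-c_1\|v\|\qquad(v\in V). \tag{A.2}
$$

Likewise, for each $\eta>0$ there is $c_\eta<\infty$ such that

$$
D(v)-D(0)+\mu^\top v\ge-\eta\|v\|-c_\eta\|v\|^2\qquad(v\in V). \tag{A.3}
$$

Near zero, (A.3) follows from differentiability. Away from zero, the left side is at least $-D(0)-\|\mu\|\|v\|$.

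**Proof of Theorem 1.** Write

$$
\frac{\Delta_p(\kappa u)}{\kappa}
=\mathbb E\Big[\frac{D(\kappa u)-D(0)}{\kappa}\mathbf 1\{\kappa\|u\|\le r\}\Big]
-\frac{D(0)}{\kappa}\mathbb P(\kappa\|u\|>r)
+\frac1\kappa\mathbb E\big[D(\kappa u)\mathbf 1\{\kappa\|u\|>r\}\big].
$$

The first integrand tends to $-\mu^\top u$ and is bounded by $c_0\|u\|$, so the first term tends to $-\iota$. The second term is at most $D(0)r^{-1}\mathbb E[\|u\|\mathbf 1\{\|u\|>r/\kappa\}]$ in absolute value, and this tends to zero. The third term is nonnegative and has upper limit $\tau$. ∎

**Proof of Theorem 2.** Assume (a) and $\mathbb EW(u)<\infty$. On the event $\kappa\|u\|>r$ we have $1/\kappa<\|u\|/r$. Hence, for $\kappa\le\kappa_0$,

$$
\frac1\kappa\mathbb E\big[D(\kappa u)\mathbf 1\{\kappa\|u\|>r\}\big]\le\mathbb E\Big[\Big(\frac{D(0)\|u\|}{r}+cW(u)\Big)\mathbf 1\{\|u\|>r/\kappa\}\Big]\to0 .
$$

This proves (b). Theorem 1 then gives (c).

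Now let $\mu\ne0$, let the law be atomless, and suppose (a) fails. For each $n\ge1$ there are $\kappa_n\le1/n$ and $v_n\in V$ with

$$
D(\kappa_nv_n)-D(0)>4^n\kappa_nW(v_n).
$$

In particular, $W(v_n)<\infty$. Choose $\beta>0$ so small that $v_0=\beta\mu$ lies in $V$ and $W(v_0)<\infty$. For $\epsilon\in(0,1)$, set $w_n=\epsilon2^{-n}/W(v_n)$. Then $\sum_n w_n\le\epsilon$ and $\sum_n w_n\|v_n\|\le\epsilon$.

Partition $\mathcal Y$ so that $u=v_n$ with probability $w_n$ and $u=v_0$ otherwise. We have $\mathbb EW(u)\le W(v_0)+\epsilon$. For small $\epsilon$ we also have

$$
\iota(p,u)\ge(1-\epsilon)\beta\|\mu\|^2-\epsilon\|\mu\|>0 .
$$

Applying (A.2) outside the $n$th cell gives

$$
\Delta_p(\kappa_nu)\ge\kappa_n\big(\epsilon2^n-c_1\mathbb E\|u\|\big),
$$

which is positive for large $n$. So (c) fails. ∎

**Proof of Corollary 1.** In case (i), the indicator in $\tau$ vanishes for small $\kappa$.

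In case (ii), take $W=(1+\|v\|)^q$. If $\kappa\|v\|\le r$, then (A.1) gives (6). Otherwise $D(\kappa v)\le c(r^{-q}+1)\kappa^q\|v\|^q$, and $\kappa^q\le\kappa$.

In case (iii), let $L$ be the Lipschitz constant. Convexity gives

$$
D(\kappa v)-D(0)\le\kappa\big(D(v)-D(0)+2L\|v\|\big).
$$

So (6) holds with $W=1+\|v\|+D(v)$. Apply Theorem 2 to $\kappa_1u$, and use $\tau(p,\kappa_1u)=\kappa_1\tau(p,u)$. ∎

**Proof of Proposition 1.** Put $v_\kappa=\operatorname{cap}_{r_\kappa}(\kappa u)$. For small $\kappa$ we have $\|v_\kappa\|\le r$, so (A.1) gives $|D(v_\kappa)-D(0)|/\kappa\le c_0\|u\|$. For each $y$, we have $v_\kappa(y)=\kappa u(y)$ once $\kappa$ is small. Dominated convergence gives the limit. For $u=Ms$, we have $\iota=\mu^\top M\mu$. ∎

The next lemma is the core of Theorem 3. Its second step is the argument behind Osband's principle.

**Lemma A.1.** *Let $Z\subset\mathbb R^k\times\mathbb R^k$ be convex, with $a^\top b\ge0$ for all $(a,b)\in Z$. Suppose that the projection of $Z$ on the first factor contains a neighbourhood of zero. Then there is a matrix $M$ with $M+M^\top\succeq0$ such that $b=Ma$ for all $(a,b)\in Z$.*

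*Proof.* *Step 1.* Let $(0,b_0)\in Z$. For any $(a,b)\in Z$ and $\beta\in(0,1)$, convexity gives

$$
\beta\,a^\top\big((1-\beta)b_0+\beta b\big)\ge0 .
$$

Divide by $\beta$ and let $\beta\downarrow0$ to get $a^\top b_0\ge0$. This holds for all $a$ near zero, so $b_0=0$.

*Step 2.* Choose $c>0$ and points $(\pm ce_j,b_j^\pm)\in Z$ for $j=1,\dots,k$. Step 1 applied to their midpoints gives $b_j^-=-b_j^+$. Define $M$ by $Me_j=b_j^+/c$.

For $(a,b)\in Z$, the point $(-a,-Ma)$ is a nonnegative combination of these $2k$ points. Hence a positive multiple of $(a,b)+(-a,-Ma)=(0,b-Ma)$ is a convex combination of points of $Z$. Step 1 gives $b=Ma$. Finally, $a^\top Ma\ge0$ for all $a$ near zero, and hence for all $a$. ∎

**Proof of Theorem 3.** For (b), Theorem 1 shows that an EKL-reducing rule has $\iota(p,u)\ge0$ for all $p\in\mathcal P$. Apply Lemma A.1 to $Z=\{(\mu_p,\mathbb E_p[u]):p\in\mathcal P\}$.

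For (a), first let $u=Ms$ with $M+M^\top\succeq0$. Then $\iota=\mu_p^\top M\mu_p\ge0$, and Theorem 1 gives improvement whenever $\iota\ne0$ and $\tau=0$.

For the converse, let $\mathcal Y_n=\{\Lambda_1\le n,\ \|u\|\le n\}$. These sets increase to a set of full measure. Let $\mathcal P_b$ consist of the densities $p$ that vanish outside some $\mathcal Y_n$ and for which $p/f_0$ is bounded. This class is convex. Its members are admissible, and $u$ is almost surely bounded under each of them, so $\mathcal P_b\subset\mathcal P(u)$.

If zero were not interior to the convex set $\{\mu_p:p\in\mathcal P_b\}$, some $a\ne0$ would satisfy $a^\top\mu_p\le0$ throughout $\mathcal P_b$. By Assumption $\mathcal S$, the set $\mathcal Y_n\cap\{a^\top s>0\}$ has positive measure for some $n$. Conditioning $f_0$ on this set gives a member of $\mathcal P_b$ with $a^\top\mu_p>0$, a contradiction.

Part (b) now gives $\mathbb E_p[u-Ms]=0$ on $\mathcal P_b$. Suppose a component of $u-Ms$ were positive on a set of positive measure. Conditioning $f_0$ on the intersection of that set with a large $\mathcal Y_n$ would contradict this equality. The same holds for negative values, so $u=Ms$ almost everywhere. ∎

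**Proof of Corollary 2.** The class $\mathcal N_\varepsilon$ is convex and its members are admissible. For $p=p_0(1+h)$ we have $\mu_p=\mathbb E_0[hs]$.

The map $h\mapsto\mathbb E_0[hs]$ sends the bounded mean-zero functions onto $\mathbb R^k$. Otherwise some $a\neq0$ would be orthogonal to its range. Taking $h=\mathbf 1_E-\mathbb P_0(E)$ for arbitrary sets $E$ would then give $a^\top s=0$ almost surely, contrary to Assumption 2(i). Hence zero is interior to $\{\mu_p:p\in\mathcal N_\varepsilon\}$.

(a) Theorem 3(b) gives $\mathbb E_0[(1+h)(u-Ms)]=0$ for all allowed $h$. Taking $h=0$ and then $h=\varepsilon(\mathbf 1_E-\mathbb P_0(E))$ gives $u=Ms$ almost surely.

(b) Suppose $a^\top Ma=0$ for some $a\ne0$. Choose a bounded mean-zero $h$ with $\mathbb E_0[hs]=a$, and let $p=p_0(1+\beta h)$ for small $\beta>0$. Then $\mu_p=\beta a\neq0$ and $\iota(p,u)=0$.

Put $F(v)=D_p(v)-D_p(0)+\mu_p^\top v$. For $\|v\|\le r_0$,

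$$
F(v)=K(v)-\beta\,\mathbb E_0\big[h\,(\ell(Y,v)-v^\top s)\big]\ge K(v)-\beta\|h\|_\infty\mathbb E_0[\Lambda_2]\,\|v\|^2 .
$$

So for small $\beta$ there are $c,\rho>0$ with $F(v)\ge c\|v\|^2$ whenever $\|v\|\le\rho$. For $\|v\|>\rho$, we have $F(v)\ge-D_p(0)-\|\mu_p\|\|v\|\ge-c'\|v\|^2$.

Since $\iota=0$, we have $\Delta_p(\kappa u)=\mathbb E_pF(\kappa u)$. Since $\mathbb E_p\|u\|^2<\infty$, dominated convergence gives

$$
\liminf_{\kappa\downarrow0}\kappa^{-2}\Delta_p(\kappa u)\ge c\,\mathbb E_p\|u\|^2 .
$$

Either the right side is positive, or $u=0$ almost surely and $\Delta_p(\kappa u)=0$. In neither case does $u$ improve at $p$.

(c) Let $u_n/\sigma_n\to\bar u$ weakly along a subsequence, and fix $p\in\mathcal N_\varepsilon$ with $\mu_p\ne0$. By (A.3) and $p\le2p_0$, for large $n$,

$$
0\ge\Delta_p(u_n)\ge-\mu_p^\top\mathbb E_p[u_n]-2\eta\sigma_n-2c_\eta\sigma_n^2 .
$$

Divide by $\sigma_n$, pass to the limit along the subsequence, and let $\eta\downarrow0$. This gives $\mu_p^\top\mathbb E_p[\bar u]\ge0$, which is trivial when $\mu_p=0$. Lemma A.1 and the argument in (a) complete the proof. ∎

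**Proof of Theorem 4.** The minimality of $C_*$ implies $\langle C_*,C\rangle\ge\gamma$ for all $C\in\mathcal C$. Together with the definition of $M_*$, this gives

$$
m^\top M_*m=\langle C_*,mm^\top\rangle\ge\gamma\quad(m\in\mathcal T),\qquad \operatorname{tr}(M_*^\top JM_*\Sigma)=\gamma. \tag{A.4}
$$

For $\|v\|\le r_0$, put $R(x,v)=v^\top s(x)-\ell(x,v)$. Then $|R|\le\Lambda_2\|v\|^2$ and $\mathbb E_0R(X,v)=K(v)$.

*Step 1: the SD rule attains the value.* For $p\in\mathcal Q_\delta$ and $\|v\|\le r_0$,

$$
D_p(v)-D_p(0)=-\mu_p^\top v+\mathbb E_pR(X,v)\le-\mu_p^\top v+K(v)+\varepsilon_\delta\|v\|^2 .
$$

Insert $v=u_\delta^*(Y)$ and average under $p$. The following estimates are uniform over $\mathcal Q_\delta$.

We have $\|u_\delta^*\|\le\delta^2\|M_*\|\|s\|$, $|K(v)|\le\mathbb E_0[\Lambda_2]\|v\|^2$ and $\mathbb E_p\|s\|^2\le\operatorname{tr}\Sigma+\varepsilon_\delta$. Therefore

$$
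\mathbb E_p\big[K(u_\delta^*)+\varepsilon_\delta\|u_\delta^*\|^2\big]=\mathbb E_0K(u_\delta^*)+O(\varepsilon_\delta\delta^4)=\tfrac12\gamma\delta^4+o(\delta^4),
$$

where the last equality uses dominated convergence and (A.4).

Next, $\|\delta^2M_*s-u_\delta^*\|\le\delta^4\|M_*s\|^2/r_0$ and $\|\mu_p\|\le\varepsilon_\delta$. By (A.4),

$$
\mu_p^\top\mathbb E_p[u_\delta^*]=\delta^2\mu_p^\top M_*\mu_p+O(\varepsilon_\delta\delta^4)\ge\gamma\delta^4-o(\delta^4).
$$

Hence $-\Delta_p(u_\delta^*)\ge\frac12\gamma\delta^4-o(\delta^4)$ on $\mathcal Q_\delta$.

*Step 2: least favourable truths.* For each $\eta\in(0,1/2]$, choose a finite convex combination $C_\eta=\sum_j\pi_jm_jm_j^\top$ with $m_j\in\mathcal T$, such that $C_\eta\to C_*$ as $\eta\downarrow0$. Also choose bounded functions $z=z_\eta:\mathcal Y\to\mathbb R^k$ with

$$
\mathbb E_0[z]=0,\qquad \mathbb E_0[sz^\top]=I_k,\qquad z_\eta\to\Sigma^{-1}s\ \text{ in }L^2(\mathbb P_0).
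$$

To construct $z$, put $s_n=s\mathbf 1\{\|s\|\le n\}$ and take $z=\mathbb E_0[s_ns_n^\top]^{-1}(s_n-\mathbb E_0s_n)$, with $n=n(\eta)$ large and tending to infinity.

Fix $\eta$. The densities $p_{j,\pm}=p_0(1\pm\delta m_j^\top z)$ have mean scores $\pm\delta m_j$. They belong to $\mathcal Q_\delta$ for small $\delta$, because $\varepsilon_\delta/\delta\to\infty$. Giving each the weight $\pi_j/2$, we obtain

$$
\sum_{j,\pm}\frac{\pi_j}2\,p_{j,\pm}(x)p_{j,\pm}(y)=p_0(x)p_0(y)\{1+g(x,y)\},\qquad g(x,y)=\delta^2z(x)^\top C_\eta z(y). \tag{A.5}
$$

Put $\beta_\delta=\sup|g|=O(\delta^2)$. On $\{p_0>0\}$, the inequality $\log a\le a$ gives

$$
\ell(x,v)\le \frac{f(x|\vartheta_0+v)}{p_0(x)}+\Big|\log\frac{p_0(x)}{f_0(x)}\Big|. \tag{A.6}
$$

The $\mathbb E_0$-mean of the right side is bounded by a finite constant $c_2$ that does not depend on $v$. So the integrals below are well defined in $[-\infty,\infty)$. An infimum is at most an average, so every rule satisfies

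$$
\inf_{p\in\mathcal Q_\delta}\{-\Delta_p(u)\}\le\mathbb E_0\big[G_Y(u(Y))\big],\qquad G_y(v):=\mathbb E_0\big[(1+g(X,y))\,\ell(X,v)\big]. \tag{A.7}
$$

*Step 3: a pointwise bound on $G_y$.* Put $b(y)=C_\eta z(y)$, so that $\mathbb E_0[g(X,y)s(X)]=\delta^2b(y)$. By Assumption 2(ii), there is $\rho=\rho_\eta\le r_0$ such that, for $\|v\|\le\rho$ and small $\delta$,

$$
G_y(v)\le\delta^2b(y)^\top v-K(v)+\beta_\delta\mathbb E_0[\Lambda_2]\|v\|^2\le\delta^2b(y)^\top v-\tfrac{1-\eta}2\|v\|_J^2 .
$$

With $v^*(y)=\delta^2J^{-1}b(y)/(1-\eta)$, the last expression equals

$$
\tfrac{1-\eta}{2}\big(\|v^*(y)\|_J^2-\|v-v^*(y)\|_J^2\big).
$$

For $\|v\|>\rho$, write $1+g=(1-\beta_\delta)+(\beta_\delta+g)$, where $0\le\beta_\delta+g\le2\beta_\delta$. By (A.6) and Assumption 2(iii), for small $\delta$,

$$
G_y(v)\le-(1-\beta_\delta)K(v)+2\beta_\delta c_2\le-\bar c_\eta,
$$

where $\bar c_\eta>0$ does not depend on $y$, $v$ or $\delta$. Combining the two cases, for all $y$ and $v$,

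$$
G_y(v)\le\tfrac{1-\eta}2\|v^*(y)\|_J^2-\min\big\{\tfrac14\|v-v^*(y)\|_J^2,\ \bar c_\eta\big\}.
$$

Substituting into (A.7) gives

$$
\inf_{p\in\mathcal Q_\delta}\{-\Delta_p(u)\}\le\tfrac12\gamma_\eta\delta^4-\mathbb E_0\min\big\{\tfrac14\|u-v^*\|_J^2,\ \bar c_\eta\big\}, \tag{A.8}
$$

where $\gamma_\eta=\mathbb E_0[b^\top J^{-1}b]/(1-\eta)$. As $\eta\downarrow0$, we have $b\to C_*\Sigma^{-1}s$ in $L^2(\mathbb P_0)$, and hence $\gamma_\eta\to\gamma$.

*Step 4: conclusions.* Drop the last term of (A.8), let $\delta\downarrow0$, and then let $\eta\downarrow0$. Together with Step 1, this proves (a).

Under the hypothesis of (b), inequality (A.8) and Markov's inequality give, for each $\xi>0$,

$$
\limsup_{\delta\downarrow0}\mathbb P_0\big(\|u_\delta-v^*\|_J>\xi\delta^2\big)\le\frac{2(\gamma_\eta-\gamma)}{\xi^2}.
$$

The function $v^*/\delta^2$ does not depend on $\delta$, and it tends to $M_*s$ in $L^2(\mathbb P_0)$ as $\eta\downarrow0$. This proves (b).

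For (c), let the update map $y$ to a density $q_y$. Its EKL reduction under $p$ is $\iint\log\{q_y(x)/f_0(x)\}\,p(x)p(y)\,d\nu\,d\nu$. Put $\tilde p_y=f_0(1+g(\cdot,y))$, which is a density. By (A.5), the average reduction over the $p_{j,\pm}$ equals

$$
\mathbb E_0\big[\mathsf{KL}(\tilde p_Y\|f_0)-\mathsf{KL}(\tilde p_Y\|q_Y)\big]\le\mathbb E_0\big[\mathsf{KL}(\tilde p_Y\|f_0)\big]=\tfrac12\delta^4\operatorname{tr}\big((C_\eta\mathbb E_0[zz^\top])^2\big)+O(\delta^6).
$$

The last equality uses $(1+g)\log(1+g)=g+g^2/2+O(|g|^3)$. As $\eta\downarrow0$, the trace tends to $\operatorname{tr}((C_*\Sigma^{-1})^2)$, which equals $\gamma$ when $J=\Sigma$. ∎

**Proof of Corollary 3.** In (a), put $B=J^{-1}$. In both cases let $\gamma'$ be the claimed value of $\gamma$, and let $C=\gamma'JB\Sigma$. Then $C$ is symmetric positive definite and $\operatorname{tr}(BC)=1$.

The spectral decomposition of $B^{1/2}CB^{1/2}$ writes $C$ as a convex combination of matrices $mm^\top$ with $m^\top Bm=1$. So $C\in\mathcal C$. For $m\in\mathcal T$,

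$$
\langle C,mm^\top\rangle=\gamma'm^\top Bm\ge\gamma'=\langle C,C\rangle .
$$

This inequality extends to all of $\mathcal C$, and it characterizes the element of minimal norm. ∎

## Appendix B: Details for the examples

**Example 1.** For $n\ge1$, put $a_n=16^{n^2}$, $b_n=2^na_n$ and $w_n=e^{-b_n^3}$. Let $Y_1$ be uniform on $[b_n,2b_n]$ with probability $w_n$, and uniform on $[1,2]$ otherwise. Let $Y_2$ be an independent standard normal variable. The density $p$ of $(Y_1,Y_2)$ is bounded and sub-Gaussian, and $\mu=\mathbb E_pY_1\ge1$.

Put $H_n=8\mu^22^{-n}/w_n$, an increasing sequence. The intervals $(a_n/2,8a_n)$ are disjoint. Choose a smooth $g$ that vanishes outside them, with $g^2\le H_n$ on the $n$th interval and $g^2=H_n$ on $[a_n,4a_n]$.

At $\vartheta_0=0$ the score is $s(y)=y_1$. The expected Hessian is continuous in $\vartheta$, hence locally bounded. Moreover,

$$
\Delta_p(\kappa s)=-\kappa\mu^2+\tfrac12\kappa^2\mathbb E_pY_1^2+\tfrac12\mathbb E_p\,g(\kappa Y_1)^2 .
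$$

Let $\kappa\le1$. Since $2b_n\le a_{n+1}/2$, we have $g(\kappa Y_1)^2\le H_n$ when $Y_1\in[b_n,2b_n]$. Also $g(\kappa Y_1)=0$ when $Y_1\in[1,2]$. Hence $\mathbb E_p\,g(\kappa Y_1)^2\le\sum_n w_nH_n=8\mu^2$, so the EKL difference is finite.

If $\kappa\in(2^{-n},2^{1-n}]$ and $Y_1\in[b_n,2b_n]$, then $\kappa Y_1\in[a_n,4a_n]$. Hence $\mathbb E_p\,g(\kappa Y_1)^2\ge w_nH_n\ge4\kappa\mu^2$, and $\Delta_p(\kappa s)\ge\kappa\mu^2>0$.

**Table 2.** In the three Student's $t$ models, the derivative of the log-density is bounded uniformly in $(y,\vartheta)$. In the remaining models, $\Lambda_1$ is bounded by a multiple of $1+T(y)$. Here $T$ is $y$, $y^\xi$ (Weibull, with shape $\xi$) or $\|y\|^2$, and it has an exponential moment under $f_0$. The entropy inequality

$$
a\,\mathbb E_pT\le D_p(0)+\log\mathbb E_{f_0}e^{aT},\qquad a>0,
$$

then shows that $D_p(0)<\infty$ implies $\mathbb E_pT<\infty$, and hence admissibility. Below, $A$, $A'$ and $b$ are positive constants.

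- *Student's $t$ and negative binomial.* The function $D_p$ is Lipschitz. Corollary 1(ii) applies with $q=1$.
- *Gaussian level.* The function $D_p$ is quadratic and $\mathbb E_ps^2<\infty$. Corollary 1(ii) applies with $q=2$.
- *Exponential.* Up to an affine function, $D_p(v)=Ae^{v}$, and $s\le1$. So $\Delta_p(u)<\infty$, and Corollary 1(iii) applies.
- *Gamma, Weibull and Gaussian volatility.* Up to an affine function, $D_p(v)=Ae^{-bv}$, and $s$ is bounded below. Corollary 1(iii) applies again.
- *Poisson.* Up to an affine function, $D_p(v)=Ae^v$, and $s$ is bounded below. Thus $\Delta_p(\kappa u)<\infty$ if and only if $\mathbb E_pe^{\kappa\alpha|s|}<\infty$. If this holds for some $\kappa$, Corollary 1(iii) applies.
- *Gaussian dependence.* With correlation $\tanh(\vartheta/2)$, up to a constant,
$$
D_p(v)=Ae^{v}+A'e^{-v}-\log\cosh\tfrac{\vartheta_0+v}2 .
$$
This is a convex function plus a Lipschitz function. The conclusion is the same as in the Poisson case.

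**Gaussian location-scale model.** The entropy inequality gives $\mathbb E_pZ<\infty$ for $Z=1+Y^2$, and hence admissibility. For constants $A,A'>0$ and $m\in\mathbb R$, up to an additive constant,

$$
D_p(v)=\tfrac12v_2+\big(A(v_1-m)^2+A'\big)e^{-v_2}.
$$

Let $u=Ms$ with $M+M^\top\succ0$. Since $M_{22}>0$, the component $u_2$ is a quadratic polynomial in $y$ with positive leading coefficient. So $u_2\ge bZ-c$ and $\|u\|\le cZ$ for some $b,c>0$. For $\kappa\le1$, it follows that

$$
D_p(\kappa u)\le c'(1+\kappa Z)+c'(1+\kappa^2Z^2)e^{-b\kappa Z}\le c''(1+\kappa Z).
$$

Therefore

$$
\tau(p,u)\le c''\limsup_{\kappa\downarrow0}\mathbb E_p\big[(\|u\|/r+Z)\mathbf 1\{\|u\|>r/\kappa\}\big]=0,
$$

and Theorem 1 applies.

## References

Beutner, E. A., Y. Lin and A. Lucas (2023). Consistency, distributional convergence, and optimality of score-driven filters. Tinbergen Institute Discussion Paper 2023-051/III.

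Blasques, F., C. Francq and S. Laurent (2023). Quasi score-driven models. *Journal of Econometrics* 234, 251–275.

Blasques, F., S. J. Koopman and A. Lucas (2015). Information-theoretic optimality of observation-driven time series models for continuous responses. *Biometrika* 102, 325–343.

Creal, D., S. J. Koopman and A. Lucas (2013). Generalized autoregressive score models with applications. *Journal of Applied Econometrics* 28, 777–795.

Creal, D., S. J. Koopman, A. Lucas and M. Zamojski (2024). Observation-driven filtering of time-varying parameters using moment conditions. *Journal of Econometrics* 238, 105635.

De Punder, R. (2026). Proper and robust autoregressive derivative adaptive models. Tinbergen Institute Discussion Paper 2026-022/III.

De Punder, R., T. Dimitriadis and R.-J. Lange (2026). Expected Kullback-Leibler-based characterizations of score-driven updates. arXiv:2408.02391, first posted August 2024.

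Dimitriadis, T., T. Fissler and J. Ziegel (2024). Osband's principle for identification functions. *Statistical Papers* 65. arXiv:2208.07685.

Gorgi, P., C. S. A. Lauria and A. Luati (2024). On the optimality of score-driven models. *Biometrika* 111, 865–880.

Hansen, P. R. and C. Tong (2026). Tweedie's formula and score-driven updating. arXiv:2605.15902.

Harvey, A. C. (2013). *Dynamic Models for Volatility and Heavy Tails*. Cambridge University Press.

Hutzenthaler, M., A. Jentzen and P. E. Kloeden (2012). Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients. *Annals of Applied Probability* 22, 1611–1641.

Koloskova, A., H. Hendrikx and S. U. Stich (2023). Revisiting gradient clipping: Stochastic bias and tight convergence guarantees. *International Conference on Machine Learning*.

Livieri, G. and G. Palmari (2026). Proper-score observation-driven filters: Local precision and stationary tracking risk. arXiv:2608.02828.

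Nelson, D. B. and D. P. Foster (1994). Asymptotic filtering theory for univariate ARCH models. *Econometrica* 62, 1–41.

Osband, K. H. (1985). *Providing Incentives for Better Cost Forecasting*. PhD thesis, University of California, Berkeley.

Takeuchi, K. (1976). Distribution of informational statistics and a criterion of model fitting (in Japanese). *Suri-Kagaku* 153, 12–18.

Van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
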